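\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Optimal estimation of the connection probability\\ in systems of interacting Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

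\begin{document}
\maketitle

\begin{abstract}
We consider $N$ subcritical Hawkes processes that interact through an unobserved Bernoulli graph with parameter $p$ and are observed on $[0,T]$. The baseline rate and the memory kernel are unknown. Delattre and Fournier estimated $p$ with precision $\sqrt N/T+1/\sqrt N$, up to an arbitrarily small loss, and suggested that this rate is essentially optimal. We prove that it is optimal when $T=O(N^{3/2})$, and that it is not optimal when $T/N^{3/2}\to\infty$. More precisely, we construct a contrast-based estimator whose risk is at most of order $\min\{\sqrt N/T+1/\sqrt N,\ N/T+1/N\}$, and we show that this is the minimax rate. The lower bound matches up to a constant, except for $N^2/(\log N)^4<T<N^2$, where it matches up to a logarithmic factor.\\

\noindent\textit{Keywords:} Fisher information, Hawkes processes, interacting particle systems, mean field limit, minimax rate, random graph.\\

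\noindent\textit{AMS 2020 subject classifications:} 62M09, 62C20, 60G55, 60K35.
\end{abstract}

\section{Introduction}

We study a system of counting processes $Z=(Z^1,\dots,Z^N)$, without common jumps, whose intensities are given by
\begin{equation}\label{eq:model}
\begin{cases}
\displaystyle \lambda^i_t=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_0^{t-}\varphi(t-s)\,dZ^j_s,\qquad i=1,\dots,N,\quad t\in[0,T],\\[2.5ex]
(\theta_{ij})_{1\le i,j\le N}\ \text{ independent Bernoulli variables with parameter } p.
\end{cases}
\end{equation}
Here $\mu>0$ is the baseline rate, $\varphi:(0,\infty)\to[0,\infty)$ is the memory kernel, and $\theta_{ij}=1$ means that particle $j$ excites particle $i$. We write
\[
\Lambda:=\int_0^\infty\varphi(t)\,dt,\qquad \psi:=\varphi/\Lambda,\qquad a:=\Lambda p,
\]
and we work in the subcritical case $a<1$. The observations are
\[
(Z^i_t)^{i=1,\dots,N}_{t\in[0,T]} .
\]
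The graph $\theta$ is not observed. Our aim is to estimate the connection probability $p$ when $N$ and $T$ are large, while $\mu$ and $\varphi$ are nuisance parameters.

As $N\to\infty$ with $T$ fixed, the particles behave like independent Poisson processes whose intensity solves the mean field equation
\begin{equation}\label{eq:mf}
\bar\lambda_t=\mu+\int_0^t p\,\varphi(t-s)\bar\lambda_s\,ds,
\end{equation}
see \cite{DF,DFH}. This equation involves $p$ only through the product $p\varphi$. The connection probability is therefore not identifiable in the limit, and all the information on it lies in the deviations of the system from \eqref{eq:mf}.

Hawkes processes \cite{Haw} are a standard model for networks of neurons, of traders and of users of social media. In such networks the activity is recorded but the links are not. When the observation time is long enough, the individual links can be estimated, for instance by penalised least squares \cite{HRR}. In the mean field scaling \eqref{eq:model} each link has a very small effect. Delattre and Fournier \cite{DF} discovered that $p$ can nevertheless be estimated from the dispersion of the individual counts. When $\varphi$ has moments of all orders, their estimator has precision
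\begin{equation}\label{eq:DF}
\frac{\sqrt N}{T}+\frac1{\sqrt N},
\end{equation}
up to an arbitrarily small power of $T$. On the basis of a Gaussian toy model they argued that \eqref{eq:DF} might be almost optimal. Liu \cite{Liu} extended their estimator to a partially observed system. Chevallier, L\"ocherbach and Ost \cite{CLO} obtained the rate \eqref{eq:DF}, with an additional term $(\log T/T)^{1/2}$, for binary chains in discrete time with excitation and inhibition.

To the best of our knowledge, the optimality of \eqref{eq:DF} has remained open, and no matching lower bound is known for the model \eqref{eq:model} itself. The likelihood is a mixture over $2^{N^2}$ graphs, the particles are dependent, and passing to the mean field limit erases the parameter. This separates the problem from the likelihood theory of mean field diffusions in \cite{DMH,HP,Kas}, where the limit equation identifies the parameter.

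We show that the minimax rate is
\begin{equation}\label{eq:rate}
\rho_{N,T}:=\min\Big\{\frac{\sqrt N}{T}+\frac1{\sqrt N},\ \frac NT+\frac1N\Big\},
\end{equation}
up to a logarithmic factor in a window just below $T=N^2$. Thus \eqref{eq:DF} is optimal if and only if $T=O(N^{3/2})$. For longer observation times a faster estimator exists. We also remove the small loss from the upper bound of \cite{DF}, for kernels with exponential decay.

Our method resembles the contrast approach of Amorino, Heidari, Pilipauskait\.e and Podolskij \cite{AHPP} for interacting diffusions (see \cite{AS} for graphon systems). Their contrast is a sum of one-particle terms, in each of which the rest of the system enters as a covariate. Its gradient is essentially a sum of martingales with negligible correlations across particles. Information therefore adds up over dependent particles as it would over independent ones. A similar structure appears twice here. For the upper bound, we differentiate such a contrast in each of the $N^2$ interaction weights. The derivatives are so weakly correlated that they can be pooled, although none of them is informative alone. For the lower bound, we observe that the one-particle structure survives the integration over the graph, because the term of particle $i$ involves only the $i$-th row of $\theta$. The Fisher information is then exactly $N$ times that of one row. The main work is to bound the latter, which we do by cancelling its dominant part through a discrete integration by parts of order $\log N$.

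Several ingredients come from earlier work. The statistic $\hat V_1$ below is a sample-split version of that of \cite{DF}. The idea that the dispersion of pairwise covariances reflects the variance of the connections appears in the neuroscience literature \cite{DGDH}, and lagged covariances are used for community detection in \cite{CO}. Spectral factorisation was applied to Hawkes kernels in \cite{BDM}. We rely on the cluster representation of \cite{HO} and on the resulting description of cumulants, as in \cite{JHR}. Our cancellation argument is related to the moment matching technique of \cite{LNS}.

Section \ref{s:est} introduces the estimators and the assumptions, and Section \ref{s:main} states the upper and lower bounds. The auxiliary lemmas are listed in Section \ref{s:tec}. We prove the main results in Section \ref{s:proofs} and the lemmas in Section \ref{s:prooftec}.

\subsection*{Notation}

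Positive constants $c$, $C$ depend only on the number $K$ of Section \ref{s:est}, and $C_q$ may also depend on $q$. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, $\langle\cdot,\cdot\rangle$ for the associated scalar products, $|\cdot|_1$ for the $\ell^1$ norm and $\|\cdot\|$ for the operator norm. We set $x\cdot y:=\sum_jx_jy_j$, also for complex vectors. The vector $\bo\in\R^N$ has all entries equal to one, and
\[
J:=N^{-1}\bo\bo^\top,\qquad \Pi:=\Id-J .
\]
Note that $|J|=1$. The symbols $\P$ and $\E$ refer to the joint law of $(\theta,Z)$, whereas $\E_\theta$ and $\Var_\theta$ are conditional on $\theta$. The filtration contains $\theta$ at time $0$, and $M^i_t:=Z^i_t-\int_0^t\lambda^i_s\,ds$. Finally,
\[
\ell:=\frac{\mu}{1-a},\qquad v:=\Lambda^2p(1-p),\qquad \eta:=\int_0^\infty e^{-u}\psi(u)\,du,\qquad b:=a\eta .
\]

\section{Contrast-based estimators, assumptions and examples}\label{s:est}

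Let $T\ge64$ and $T':=T/4$. We use the two windows $I_1:=(T/4,T/2]$ and $I_2:=(3T/4,T]$. For a bounded function $g$ on $[0,\infty)$, let $g^\circ$ be the $T'$-periodic function with
\[
g^\circ(u):=g(u)\one_{\{u\le\sqrt T\}}-\frac1{T'}\int_0^{\sqrt T}g(s)\,ds,\qquad u\in[0,T').
\]
It has mean zero over a period. On the window $I_m$ we summarise the recent activity of particle $j$ by the centred covariate $X^j_t:=\int_{I_m\setminus\{t\}}g^\circ(t-s)\,dZ^j_s$. The counterpart, for counting processes, of a Gaussian contrast with constant variance is
\[
\Phi(x,Q):=\sum_{i=1}^N\Big\{\int_{I_m}\big(x_i+(QX_t)_i\big)^2dt-2\int_{I_m}\big(x_i+(QX_t)_i\big)\,dZ^i_t\Big\},\qquad x\in\R^N,\ Q\in\R^{N\times N}.
\]
We do not minimise it over the $N^2$ weights. We only use the minimiser of $\Phi(\cdot,0)$ and the normalised gradient $-\nabla_Q\Phi(x,0)/(2T')$, which are
\begin{equation}\label{eq:score}
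\hat\ell^{(m)}_i:=\frac1{T'}\int_{I_m}dZ^i_t,\qquad
\hat\Sigma^{(m)}_{ij}(g):=\frac1{T'}\int_{I_m}\int_{I_m}\one_{\{s\ne t\}}\,g^\circ(t-s)\,dZ^j_s\,dZ^i_t .
\end{equation}

We fix $K\ge4$ and denote by $\Theta$ the set of parameters $(\mu,p,\varphi)$ that satisfy the following two conditions.

\medskip
\noindent\textbf{A1.} (\textit{Subcriticality}) \textit{We have $\mu\in[1/K,K]$, $p\in[1/K,1]$ and $a\in[1/K,1-1/K]$.}

\medskip
\noindent\textbf{A2.} (\textit{Decay of the memory}) \textit{The function $\psi$ is measurable and $\psi(t)\le Ke^{-t/K}$ for all $t>0$.}

\medskip
\noindent No smoothness of $\varphi$ is required. On $\Theta$ we have $\Lambda\in[1/K,K]$ and $\eta\in[c,1]$. Our estimators rest on the identities
\begin{equation}\label{eq:ident}
p=\frac{(a\ell)^2}{(a\ell)^2+V_1}=\frac{(b\ell)^2}{(b\ell)^2+V_2},\qquad V_1:=\ell^2v,\quad V_2:=\ell^2\eta^2v .
\end{equation}
With $g_*(u):=e^{-u}$, we estimate $\ell$, $V_1$ and $V_2$ by
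\[
\hat\ell:=\frac1N\,\bo\cdot\hat\ell^{(1)},\qquad
\hat V_1:=\big\langle\Pi\hat\ell^{(1)},\Pi\hat\ell^{(2)}\big\rangle,\qquad
\hat V_2:=\big\langle\Pi\hat\Sigma^{(1)}(g_*)\Pi,\ \Pi\hat\Sigma^{(2)}(g_*)\Pi\big\rangle .
\]

It remains to estimate $a$ and $b$. Let $\hat\psi(\omega):=\int_0^\infty e^{-\mathrm i\omega u}\psi(u)\,du$. The limiting spectral density of the total activity, and its estimator, are
\[
f(\omega):=\frac{\ell}{|1-a\hat\psi(\omega)|^2},\qquad
\hat f(\omega):=\hat\ell+2\big\langle J,\hat\Sigma^{(1)}(\cos(\omega\,\cdot))\big\rangle .
\]
The function $z\mapsto\log|1-a\int_0^\infty e^{-zu}\psi(u)\,du|$ is bounded and continuous on $\{\operatorname{Re}z\ge0\}$ and harmonic in the interior. The Poisson formula at $z=1$ therefore gives
\[
W:=\frac1\pi\int_\R\frac{\log f(\omega)}{1+\omega^2}\,d\omega=\log\ell-2\log(1-b).
\]
Fix a compactly supported $C^2$ function $\chi$ that equals $\log$ on $[1/(4K),K^4]$. This interval contains the range of $f$. Put
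\[
\hat W:=\frac1\pi\int_\R\frac{\chi(\hat f(\omega))}{1+\omega^2}\,d\omega,\qquad
\hat U:=\frac1N\sum_{i=1}^N\int_0^Te^{-t}\,dZ^i_t .
\]
The statistic $\hat U$ estimates $U:=\int_0^\infty e^{-t}\bar\lambda_t\,dt=\mu/(1-b)$. We have
\begin{equation}\label{eq:ab}
b=1-\sqrt\ell\,e^{-W/2},\qquad a=1-(1-b)U/\ell .
\end{equation}
We define $\hat b$ and $\hat a$ by inserting $\hat\ell,\hat W,\hat U$ in \eqref{eq:ab}, and finally
\[
\hat p_1:=\frac{(\hat a\hat\ell)^2}{(\hat a\hat\ell)^2+\hat V_1},\qquad
\hat p_2:=\frac{(\hat b\hat\ell)^2}{(\hat b\hat\ell)^2+\hat V_2}.
\]
Both are truncated to $[0,1]$, and set to $0$ when undefined.

\begin{example}\rm
(i) The exponential kernel $\psi(t)=\beta e^{-\beta t}$ satisfies \textbf{A2} for $\beta\in[1/K,K]$. In this case $\eta=\beta/(1+\beta)$ and $f(\omega)=\ell(\beta^2+\omega^2)/(\beta^2(1-a)^2+\omega^2)$.

(ii) Every bounded kernel with bounded support satisfies \textbf{A2} for large $K$. This includes discontinuous kernels with a transmission delay, such as multiples of $\one_{[t_1,t_2]}$.
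\end{example}

\section{Main results}\label{s:main}

We first bound the risk of the two estimators.

\begin{theorem}[Upper bounds]\label{th:upper}
For all $N\ge2$ and $T\ge64$,
\[
\sup_\Theta\E|\hat p_1-p|\le C\Big(\frac{\sqrt N}T+\frac1{\sqrt N}\Big),\qquad
\sup_\Theta\E|\hat p_2-p|\le C\Big(\frac NT+\frac1N\Big).
\]
\end{theorem}

\noindent The next theorem shows that the better of these two rates cannot be improved.

\begin{theorem}[Lower bounds]\label{th:lower}
There exist $c>0$ and $N_0$, depending only on $K$, such that the following hold for all $N\ge N_0$, $T\ge1$ and every estimator $\tilde p$ based on $(Z_t)_{t\in[0,T]}$.
\begin{enumerate}
\item If $T\le N^2/(\log N)^4$, then $\ \sup_\Theta\P\big(|\tilde p-p|\ge c\,(1\wedge\rho_{N,T})\big)\ge1/4$.\\ This remains true when $\mu$ and $p\varphi$ are fixed at any admissible values.
\item For every $T$, $\ \sup_\Theta\P\big(|\tilde p-p|\ge c/N\big)\ge1/4$.
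\end{enumerate}
\end{theorem}

\noindent Since $\rho_{N,T}\le N/T+1/N$, the two theorems give the minimax rate.

\begin{corollary}[Minimax rate]\label{cor}
Let $N\ge N_0$ and $T\ge64$. If $T\notin(N^2/(\log N)^4,N^2)$, then
\[
c\,(1\wedge\rho_{N,T})\le\inf_{\tilde p}\sup_\Theta\E|\tilde p-p|\le C\,(1\wedge\rho_{N,T}).
\]
In the excluded window the same holds with $c/(\log N)^4$ in place of $c$.
\end{corollary}

In particular, as $N\to\infty$, uniformly consistent estimation of $p$ is possible if and only if $T/\sqrt N\to\infty$. Above this threshold there are four regimes.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
\hline
range of $T$ & $[N^{1/2},N]$ & $[N,N^{3/2}]$ & $[N^{3/2},N^2]$ & $[N^2,\infty)$\\
order of $\rho_{N,T}$ & $\sqrt N/T$ & $1/\sqrt N$ & $N/T$ & $1/N$\\
attained by & $\hat p_1$ & $\hat p_1$ & $\hat p_2$ & $\hat p_2$\\
\hline
\end{tabular}
\end{center}
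They have a simple interpretation. The statistic $\hat V_1$ measures the dispersion of the $N$ in-degrees of the graph, each of which is seen with signal-to-noise ratio $T/N$. It saturates at $T\approx N$, when the degrees are resolved. The statistic $\hat V_2$ measures the dispersion of the $N^2$ individual links, each seen with signal-to-noise ratio $T/N^2$. It overtakes $\hat V_1$ at $T\approx N^{3/2}$, when this ratio is still of order $N^{-1/2}$. By the last sentence of Theorem \ref{th:lower}(1), knowledge of the mean field equation \eqref{eq:mf} does not improve the rate in that range.

We do not determine the exact logarithmic order of the risk for $N^2/(\log N)^4<T<N^2$. The supercritical case $a>1$, which is also studied in \cite{DF}, is not treated here.

\section{Technical lemmas}\label{s:tec}

Throughout this section we assume \textbf{A1}--\textbf{A2}. We set
\[
A:=\frac\Lambda N\,\theta,\qquad B:=A-aJ,\qquad \xi:=B\bo,\qquad \bar a:=1-\frac1{2K},
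\]
and we let $\G$ be the event that all row sums and column sums of $A$ are at most $\bar a$. For a family of random numbers, vectors or matrices $X$ and deterministic numbers $x>0$, the notation
\[
X=R(x)
\]
means that $\E[\one_\G|X|^q]^{1/q}\le C_q\,x$ for all $q\ge1$, uniformly in all indices. For $k+l\ge1$ we write $\psi_{k,l}:=\psi^{*k}*\check\psi^{*l}$, where $\check\psi(u):=\psi(-u)$ and $\psi$ is extended by $0$.

\begin{lemma}\label{l:graph}
\begin{enumerate}
\item $\P(\G^c)\le2Ne^{-cN}$. On $\G$ we have $\|A\|\le\bar a$, and for $k\ge1$ the matrix $A^k$ has row and column sums at most $\bar a^k$ and entries at most $C\bar a^k/N$.
\item $\|B\|=R(N^{-1/2})$, $\ \xi_j=R(N^{-1/2})$, $\ \bo\cdot\xi=R(1)$, $\ |\xi|^2=v+R(N^{-1/2})$ and $|B|^2=v+R(N^{-1})$.
\item For complex $z$ with $|z|\le1$, we have $(1-az)(\Id-zA)^{-1}\bo=\bo+z\xi+R(N^{-1/2})$. The same holds with $A^\top$ and $B^\top\bo$ in place of $A$ and $\xi$.
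\item There are $\gamma>0$ and $\varrho<1$, depending only on $K$, with $\bar a^{k+l}\psi_{k,l}(u)\le C\varrho^{k+l}e^{-\gamma|u|}$.
\end{enumerate}
\end{lemma}

The intensities can be written as $\lambda_t=\mu\bo+AY_t$, where
\[
Y^j_t:=\int_0^{t-}\psi(t-s)\,dZ^j_s\le\bar Y^j_{t-},\qquad \bar Y^j_t:=K\int_0^te^{-(t-s)/K}dZ^j_s .
\]

\begin{lemma}\label{l:mom}
\begin{enumerate}
\item On $\G$ we have $\E_\theta[\exp(c\bar Y^j_t)]\le C$ for all $j$ and $t$.
\item Let $h$ be a predictable $\mathbb C^N$-valued process with $h_s=R(u(s))$ for a deterministic function $u$. Then $\int_0^th_s\cdot dM_s=R\big(\|u\|_{L^2(0,t)}+\|u\|_{L^\infty(0,t)}\big)$.
\end{enumerate}
\end{lemma}

The mean field counterpart of $Y^j_t$ is $y_t:=\mu\sum_{k\ge0}a^k\int_0^t\psi^{*(k+1)}(s)\,ds\le\ell$. The next lemma expresses the weak correlation between particles in the form needed for the lower bound. It gains a factor $\sqrt N$ over the Cauchy--Schwarz inequality, although the coefficients depend on the whole past.

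\begin{lemma}\label{l:decor}
Let $\alpha_t=\alpha_0+\int_0^t\beta_s\,dM^1_s$ be $\mathbb C^N$-valued, where $\alpha_0$ is a function of $\theta$ and $\beta$ is predictable. If $\alpha_t=R(x)$ and $\beta_t=R(x/\sqrt N)$ for $t\le T$, then
\[
\alpha_{t-}\cdot(Y_t-y_t\bo)=R(x),\qquad t\le T.
\]
The constants in the conclusion depend only on $K$ and on those in the hypotheses.
\end{lemma}

For the upper bound we compare $Z$ with the stationary Hawkes process on the same graph. On $\G$ we define
\[
\bl=(\ell_i)_{i\le N}:=\mu(\Id-A)^{-1}\bo,\qquad D:=\diag(\bl),\qquad \kappa(u):=\sum_{k+l\ge1}A^kD(A^\top)^l\,\psi_{k,l}(u).
\]
By Lemma \ref{l:graph}(1) and (4),
\begin{equation}\label{eq:kappa}
\ell_i\le C,\qquad 0\le\kappa_{ij}(u)\le CN^{-1}e^{-\gamma|u|}.
\end{equation}
Let $\P^\circ_\theta$ be the law under which the restrictions of $Z$ to $I_1$ and $I_2$ come from two independent copies of the stationary process.

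\begin{lemma}\label{l:stat}
The following hold on $\G$, for $T\ge64$ and $m=1,2$.
\begin{enumerate}
\item Given $\theta$, the law of the restrictions of $Z$ to $I_1$ and $I_2$ is within total variation distance $CNe^{-cT}$ of $\P^\circ_\theta$.
\item $\E^\circ_\theta[\hat\ell^{(m)}]=\bl$ and $\Var^\circ_\theta\langle x,\hat\ell^{(m)}\rangle\le C|x|^2/T$ for $x\in\R^N$. Moreover, $\Var_\theta(\hat U)\le C/N$.
\item For every bounded $g$ and every $Q\in\R^{N\times N}$,
\[
\Big|\E^\circ_\theta[\hat\Sigma^{(m)}(g)]-\int_0^\infty g(u)\kappa(u)\,du\Big|\le\frac{C\|g\|_\infty}{\sqrt T},\qquad
\Var^\circ_\theta\big\langle Q,\hat\Sigma^{(m)}(g)\big\rangle\le\frac{C|Q|^2}{T}\int_0^{\sqrt T}g^2(u)\,du .
\]
\end{enumerate}
\end{lemma}

The last lemma shows that the conditional means of our statistics depend little on the graph.

\begin{lemma}\label{l:limits}
\begin{enumerate}
\item $N^{-1}\bo\cdot\bl=\ell+R(N^{-1})$ and $|\Pi\bl|^2=V_1+R(N^{-1/2})$.
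\item $N^{-1}\bo\cdot\bl+2\int_0^\infty\cos(\omega u)\langle J,\kappa(u)\rangle\,du=f(\omega)+R(N^{-1})$, uniformly in $\omega$.
\item For $\Sigma:=\int_0^\infty e^{-u}\kappa(u)\,du$ we have $\E\big[\one_\G\big||\Pi\Sigma\Pi|^2-V_2\big|\big]\le C/N$.
\end{enumerate}
\end{lemma}

\section{Proofs}\label{s:proofs}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Both bounds are trivial for $T\le\sqrt N$, so let $T>\sqrt N$. Note that $T^{-1/2}+N^{-1}$ is at most a constant times either of the two rates.

The maps in \eqref{eq:ident} and \eqref{eq:ab} are Lipschitz on a ball of radius $c$ around every value of $(\ell,W,U,V_1,V_2)$ arising from $\Theta$, with a uniform constant. Since $|\hat p_k-p|\le1$, it follows that
\begin{align*}
|\hat p_1-p|&\le C\big(1\wedge|\hat\ell-\ell|+1\wedge|\hat W-W|+1\wedge|\hat U-U|+1\wedge|\hat V_1-V_1|\big),\\
|\hat p_2-p|&\le C\big(1\wedge|\hat\ell-\ell|+1\wedge|\hat W-W|+1\wedge|\hat V_2-V_2|\big).
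\end{align*}
By Lemmas \ref{l:graph}(1) and \ref{l:stat}(1), at a cost of $C/N$ we may restrict the expectations to $\G$ and, for all terms but the one with $\hat U$, compute them under $\P^\circ_\theta$. We write $\E^\circ[\cdot]:=\E[\one_\G\E^\circ_\theta[\cdot]]$.

\medskip\noindent$\bullet$ Step 1: $\hat\ell$ and $\hat U$. Lemmas \ref{l:stat}(2) and \ref{l:limits}(1) give $\E^\circ|\hat\ell-\ell|\le C(T^{-1/2}+N^{-1})$. The function $\E_\theta\lambda_t$ solves $\E_\theta\lambda=\mu\bo+A\,\psi*\E_\theta\lambda$, and its coordinates are bounded by $C$ on $\G$. Hence $\int_0^\infty e^{-t}\E_\theta\lambda_t\,dt=\mu(\Id-\eta A)^{-1}\bo$. Lemma \ref{l:graph}(2) and (3) yield $\E_\theta\hat U=U+R(N^{-1}+e^{-T})$. With Lemma \ref{l:stat}(2) we get $\E[\one_\G|\hat U-U|]\le CN^{-1/2}$.

\medskip\noindent$\bullet$ Step 2: $\hat W$. By Lemmas \ref{l:stat} and \ref{l:limits}(2), uniformly in $\omega$,
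\[
\E^\circ_\theta\hat f(\omega)-f(\omega)=R(T^{-1/2}+N^{-1}),\qquad \Var^\circ_\theta\hat f(\omega)\le CT^{-1/2}.
\]
Since $|\chi(\hat f)-\log f-(\hat f-f)/f|\le C(\hat f-f)^2$, we obtain
\[
\E^\circ|\hat W-W|\le C(T^{-1/2}+N^{-1})+\E^\circ\Big|\int_\R\frac{\hat f(\omega)-\E^\circ_\theta\hat f(\omega)}{f(\omega)(1+\omega^2)}\,d\omega\Big| .
\]
The map $g\mapsto\hat\Sigma^{(1)}(g)$ is linear. The last integral is therefore the centred version of
\[
g(0)\,\hat\ell+2\langle J,\hat\Sigma^{(1)}(g)\rangle,\qquad\text{where } g(u):=\int_\R\frac{\cos(\omega u)}{f(\omega)(1+\omega^2)}\,d\omega .
\]
We have $\|g\|_\infty\le C$ and, by Plancherel's theorem, $\int g^2\le C$. By Lemma \ref{l:stat} the conditional variance is at most $C/T$. Thus $\E^\circ|\hat W-W|\le C(T^{-1/2}+N^{-1})$.

\medskip\noindent$\bullet$ Step 3: $\hat V_1$ and $\hat V_2$. If $X_1,X_2$ are i.i.d.\ vectors in $\R^n$ with mean $x$ and covariance matrix at most $\sigma^2\Id$, then
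\begin{equation}\label{eq:inner}
\E\langle X_1,X_2\rangle=|x|^2,\qquad \Var\langle X_1,X_2\rangle\le2|x|^2\sigma^2+n\sigma^4 .
\end{equation}
We first apply this to $X_m=\Pi\hat\ell^{(m)}$, with $n=N$ and $\sigma^2=C/T$. By Lemma \ref{l:limits}(1),
\[
\E^\circ|\hat V_1-V_1|\le C\big(N^{-1/2}+T^{-1/2}+\sqrt N/T\big).
\]
We then apply it to $X_m=\Pi\hat\Sigma^{(m)}(g_*)\Pi$, with $n=N^2$. Lemma \ref{l:stat}(3) again gives $\sigma^2=C/T$, and it shows that the mean is within $CT^{-1/2}$ of $\Pi\Sigma\Pi$. Moreover, $|\Sigma|\le C$ by \eqref{eq:kappa}. By Lemma \ref{l:limits}(3),
\[
\E^\circ|\hat V_2-V_2|\le C\big(N^{-1}+T^{-1/2}+N/T\big).
\]
The three steps together prove the theorem.
\end{proof}

\subsection{Lower bounds}

We fix admissible $\mu$, $a$ and $\psi$, let $p$ vary in $[1/K,1-1/K]$, and set $\Lambda=a/p$. Along this path the mean field equation does not change, and $Y$ is a function of the observations that does not depend on $p$. We denote the corresponding laws by $\P_p$. We assume that $1\le T\le N^2/(\log N)^4$ and that $N$ is large.

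To control the likelihood ratios we introduce the stopping time
\[
\tau:=\inf\{t:\ \max_j\bar Y^j_t>C_1\log N\}.
\]
We have $\sup_{t\in[n-1,n]}\bar Y^j_t\le2\bar Y^j_n$. By Lemmas \ref{l:graph}(1) and \ref{l:mom}(1) and a union bound, we can therefore choose $C_1$ such that
\begin{equation}\label{eq:tau}
\P_p(\tau\le T)\le1/N .
\end{equation}
For $t\le\tau$ we have $Y^j_t\le C_1\log N$. Let $\P^\tau_p$ be the law of the system in which all intensities are replaced by $1$ after $\tau$. The graph and the path stopped at $\tau\wedge T$ have the same law under $\P_p$ and $\P^\tau_p$.

Let $\mathbb Q$ be the law of $N$ independent Poisson processes with rate $1$. For $w\in\mathbb C^N$ put
\[
\cL^i_t(w):=\prod_{s\le t\wedge\tau:\ Z^i_s\ne Z^i_{s-}}\Big(\mu+\frac{w\cdot Y_s}N\Big)\ \exp\Big(-\int_0^{t\wedge\tau}\Big(\mu+\frac{w\cdot Y_s}N-1\Big)ds\Big).
\]
This is an entire function of $w$. Under $\P^\tau_p$ and given $\theta$, the density of $Z$ with respect to $\mathbb Q$ is $\prod_i\cL^i_T(w^i)$, where $w^i:=(\Lambda\theta_{ij})_{j\le N}$. The rows $w^i$ are independent. Their common law $\pi_p$ has independent coordinates, equal to $\Lambda$ with probability $p$ and to $0$ otherwise. Hence the unconditional density of $Z$ is also a product over the particles:
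\begin{equation}\label{eq:factor}
\prod_{i=1}^N\bar\cL^i(p),\qquad \bar\cL^i(p):=\int\cL^i_T(w)\,\pi_p(dw).
\end{equation}
We denote the one-particle scores and the Fisher information by
\[
S^i:=\partial_p\log\bar\cL^i(p),\qquad \mathcal I(p):=\E^\tau_p\Big[\Big(\sum_{i=1}^NS^i\Big)^2\Big].
\]
Theorem \ref{th:lower} rests on the following bound, which is proved in the next subsection.

\begin{proposition}\label{p:fisher}
For $N\ge N_0$, $1\le T\le N^2/(\log N)^4$ and $p\in[1/K,1-1/K]$,
\[
\mathcal I(p)\le C\min\Big\{\frac{T^2}N,\ N+\frac{T^2}{N^2}\Big\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We use Le Cam's two-point argument. Suppose that the laws of $Z$ under two parameters, with connection probabilities $p_0<p_1$, are at total variation distance at most $1/2$. Then under one of them the error of $\tilde p$ is at least $(p_1-p_0)/2$ with probability at least $1/4$.

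(1) For $T\le N^2$, the minimum in Proposition \ref{p:fisher} is at most $\min\{T^2/N,N\}+T^2/N^2\le C\rho_{N,T}^{-2}$. The derivative in $p$ of the square root of \eqref{eq:factor} has $L^2(\mathbb Q)$ norm $\frac12\mathcal I(p)^{1/2}$. The total variation distance is bounded by the $L^2$ distance of the root densities. With \eqref{eq:tau}, the distance between the laws of $Z$ under $\P_{p_0}$ and $\P_{p_1}$ is thus at most
\[
\frac2N+C\,\frac{p_1-p_0}{\rho_{N,T}} .
\]
We take $p_0=1/2$ and $p_1=1/2+2c(1\wedge\rho_{N,T})$ with $c$ small.

(2) Here we keep $\mu$ and $\varphi$ fixed, with $\Lambda=1$, and let $p\in[1/2,3/4]$. The law of $Z$ given $\theta$ does not depend on $p$. The distance between the laws of $Z$ is therefore at most that between the laws of $\theta$, which is at most $CN(p_1-p_0)$. We take $p_1-p_0=2c/N$.
\end{proof}

\subsection{Proof of Proposition \ref{p:fisher}}

\begin{proof}
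$\bullet$ Step 1: the information adds up over the particles. Give each row $w^i$ its own parameter $p_i$. The density of $Z$ becomes $\prod_i\bar\cL^i(p_i)$, so that
\[
\E_{\mathbb Q}\Big[\prod_{i=1}^N\bar\cL^i(p_i)\Big]=1\qquad\text{for all }p_1,\dots,p_N .
\]
Because of the stopping, $\bar\cL^i$ and its derivative are bounded by $C_{N,T}^{1+Z^i_T}$ for some number $C_{N,T}$. We may thus differentiate under the expectation in $p_i$ and $p_k$, $i\ne k$. At $p_1=\dots=p_N=p$ this gives $\E^\tau_p[S^iS^k]=0$. By exchangeability,
\begin{equation}\label{eq:add}
\mathcal I(p)=N\,\E^\tau_p[(S^1)^2].
\end{equation}
From now on we write $w:=w^1$ and $\cL_t:=\cL^1_t$.

\medskip\noindent$\bullet$ Step 2: a representation of the score. For an entire function $F$ of one variable let
\[
\Delta F:=F(\Lambda)-F(0),\qquad \mathcal AF:=F(\Lambda)-F(0)-\Lambda F'(\Lambda).
\]
For functions on $\mathbb C^N$ we write $\Delta_j$ and $\mathcal A_j$ for the action on the $j$-th variable, and $\Delta_E:=\prod_{j\in E}\Delta_j$ for $E\subset\{1,\dots,N\}$. Since $\partial_p[pF(a/p)+(1-p)F(0)]=\mathcal AF$, we have
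\begin{equation}\label{eq:ibp}
\partial_p\int F\,d\pi_p=\sum_{j=1}^N\int\mathcal A_jF\,d\pi_p,\qquad
\int\Delta_EF\,d\pi_p=\int F(w)\prod_{j\in E}\frac{w_j/\Lambda-p}{p(1-p)}\,\pi_p(dw).
\end{equation}
The second identity is checked one coordinate at a time.

The likelihood is most sensitive to the sum of the coordinates of $w$. We therefore subtract from $\sum_j\mathcal A_j$ a combination of the $\Delta_E$ that acts in almost the same way on functions of this sum. Put
\[
\phi_1(z):=(e^{z\Lambda}-1-z\Lambda e^{z\Lambda})\,\E[e^{-zw_1}],\qquad
\phi_2(z):=(e^{z\Lambda}-1)\,\E[e^{-zw_1}].
\]
These entire functions are bounded by $C$ on the unit disc. They satisfy $\phi_1(z)=O(z^2)$, $\phi_2(0)=0$ and $\phi_2'(0)=\Lambda\ge1/K$. So $\phi_2$ has a holomorphic inverse on a disc of radius $c$, with values in the unit disc. Cauchy's estimates give, near $0$,
\begin{equation}\label{eq:ck}
\phi_1=\sum_{k\ge2}c_k\,\phi_2^k,\qquad |c_k|\le C_0^k,
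\end{equation}
with $C_0\ge1$ depending only on $K$. Let $r$ be either $1$ or $\lceil\log_2N\rceil+1$, and define
\begin{align*}
\mathcal D&:=\sum_{j=1}^N\mathcal A_j-\sum_{k=2}^rc_k\,N\binom Nk^{-1}\sum_{|E|=k}\Delta_E,\\
H&:=\sum_{k=2}^rc_k\,N\binom Nk^{-1}\sum_{|E|=k}\ \prod_{j\in E}\frac{\theta_{1j}-p}{p(1-p)} .
\end{align*}
For $r=1$ the sums over $k$ are empty. By \eqref{eq:ibp}, $\partial_p\bar\cL^1(p)=\int(\mathcal D\cL_T+H\cL_T)\,d\pi_p$. Under $\P^\tau_p$, the conditional law of $w$ given $Z$ is $\cL_T(w)\pi_p(dw)/\bar\cL^1(p)$. Consequently,
\begin{equation}\label{eq:rep}
S^1=\E^\tau_p\Big[\frac{\mathcal D\cL_T(w)}{\cL_T(w)}+H\ \Big|\ Z\Big].
\end{equation}
The products in $H$ are orthogonal, and $\binom Nk\ge(N/k)^k$. For large $N$ we get
\begin{equation}\label{eq:H}
\E[H^2]=\sum_{k=2}^r\frac{c_k^2N^2}{(p(1-p))^k}\binom Nk^{-1}\le N^2\sum_{k=2}^r\Big(\frac{Ck}N\Big)^k\le C .
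\end{equation}
The first term in \eqref{eq:rep} depends only on $\theta$ and the stopped path. We can therefore compute its second moment under $\P=\P_p$.

\medskip\noindent$\bullet$ Step 3: the operator $\mathcal D$ as a measure. Let $r_0:=4KC_0$. By Cauchy's formula,
\[
\Delta F=\frac1{2\pi\mathrm i}\oint_{|z|=r_0}\frac{\Lambda F(z)}{z(z-\Lambda)}\,dz,\qquad
\mathcal AF=-\frac1{2\pi\mathrm i}\oint_{|z|=r_0}\frac{\Lambda^2F(z)}{z(z-\Lambda)^2}\,dz .
\]
Both are integrals against complex measures of total variation at most $1/(2C_0)$. We use these formulas in each variable on which $\mathcal A_j$ or $\Delta_E$ acts. For these variables we set $\delta_j:=z_j-w_j$, and for the others $\delta_j:=0$. This gives
\[
\mathcal DF(w)=\int F(w+\delta)\,\nu(d\delta),\qquad \nu=\nu_1+\dots+\nu_r .
\]
Here $\nu_k$ is a complex measure that depends on $w$. It is carried by vectors with exactly $k$ nonzero coordinates, each of modulus between $1$ and $2r_0$. A given index $j$ belongs to a fraction $k/N$ of the sets of size $k$, so $|\nu_k|(\delta_j\ne0)\le k2^{-k}$ by \eqref{eq:ck}. With $d:=2r_0r$ and $d_m:=d^{\max(m-2,0)}$, it follows that for all $m\ge0$ and all $j$,
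\begin{equation}\label{eq:nu}
\int_{\{\delta_j\ne0\}}|\delta|_1^{m+2}\,|\nu|(d\delta)\le\sum_{k=1}^rk2^{-k}(2r_0k)^4d_m\le Cd_m,\qquad
\int|\delta|_1^m\,|\nu|(d\delta)\le CNd_m .
\end{equation}
Here and below the constants do not depend on $m$ or $r$.

The operator $\mathcal D$ annihilates affine functions. Hence
\begin{equation}\label{eq:affine}
\int\nu(d\delta)=0,\qquad \int\delta\,\nu(d\delta)=0 .
\end{equation}
Next we take $F(u)=e^{z\,\bo\cdot u}$, divide by $F(w)$ and average over $w$. By \eqref{eq:ck},
\[
\E\int e^{z\,\bo\cdot\delta}\,\nu(d\delta)=N\Big(\phi_1(z)-\sum_{k=2}^rc_k\phi_2(z)^k\Big)=O(z^{r+1})\qquad\text{as }z\to0 .
\]
So $\int(\bo\cdot\delta)^m\nu(d\delta)$ is centred for $m\le r$. A change of $w_j$ affects only the terms with $\delta_j\ne0$, and by \eqref{eq:nu} it changes this integral by at most $Cd_m$. The Efron--Stein inequality gives
\begin{equation}\label{eq:ES}
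\E\Big[\Big|\int(\bo\cdot\delta)^m\,\nu(d\delta)\Big|^2\Big]\le CNd_m^2,\qquad m\le r .
\end{equation}

\medskip\noindent$\bullet$ Step 4: a hierarchy of martingales. For $|\delta|_1\le d$, the ratio $\cE^\delta_t:=\cL_t(w+\delta)/\cL_t(w)$ solves
\[
d\cE^\delta_t=\cE^\delta_{t-}\,h^\delta_t\,dM^1_t,\qquad \cE^\delta_0=1,\qquad
h^\delta_t:=\one_{\{t\le\tau\}}\frac{\delta\cdot Y_t}{N\lambda^1_t}.
\]
We have $\lambda^1_t\ge1/K$, $d\le C\log N$ and $T\le N^2/(\log N)^4$. It follows that
\[
|h^\delta_t|\le\frac{C(\log N)^2}N\le1,\qquad |h^\delta_t|^2\lambda^1_t\le\frac{C(\log N)^4}{N^2}\le\frac CT .
\]
For an even integer $q$, the drift of $|\cE^\delta_t|^q$ is
\[
|\cE^\delta_t|^q\big(|1+h^\delta_t|^q-1-q\operatorname{Re}h^\delta_t\big)\lambda^1_t\le C_qT^{-1}|\cE^\delta_t|^q .
\]
By localisation and Gronwall's lemma,
\begin{equation}\label{eq:Eq}
\E_\theta[|\cE^\delta_t|^q]\le C_q\qquad\text{for all }t\le T\text{ and every graph }\theta .
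\end{equation}
For $m=0,\dots,r+1$ we define
\[
\Xi^{(m)}_t:=\int(\bo\cdot\delta)^m\,\cE^\delta_t\,\nu(d\delta)\in\mathbb C,\qquad
\alpha^{(m)}_t:=\int\delta\,(\bo\cdot\delta)^m\,\cE^\delta_t\,\nu(d\delta)\in\mathbb C^N .
\]
The first term in \eqref{eq:rep} is $\Xi^{(0)}_T$. Since $\bo\cdot\alpha^{(m)}=\Xi^{(m+1)}$, we have for $m\le r$
\begin{equation}\label{eq:hier}
d\Xi^{(m)}_t=\frac{\one_{\{t\le\tau\}}}{N\lambda^1_t}\Big(y_t\,\Xi^{(m+1)}_{t-}+\alpha^{(m)}_{t-}\cdot(Y_t-y_t\bo)\Big)\,dM^1_t .
\end{equation}
Moreover, $d\alpha^{(m)}_t=\beta^{(m)}_tdM^1_t$ with $\beta^{(m)}_t:=\int\delta\,(\bo\cdot\delta)^m\cE^\delta_{t-}h^\delta_t\,\nu(d\delta)$.

On $\G$, Lemma \ref{l:mom}(1) gives $\E_\theta[|h^\delta_t|^q]^{1/q}\le C_q|\delta|_1/N$. We apply the inequalities of Minkowski and H\"older conditionally on $\theta$. By \eqref{eq:nu} and \eqref{eq:Eq}, each coordinate of $\alpha^{(m)}_t$ is $R(d_m)$ and each coordinate of $\beta^{(m)}_t$ is $R(d_m/N)$. Thus
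\[
\alpha^{(m)}_t=R(d_m\sqrt N),\qquad \beta^{(m)}_t=R(d_m/\sqrt N).
\]
Put $\varepsilon:=\sqrt T/N$. By \eqref{eq:affine} we have $\alpha^{(0)}_0=0$. Lemma \ref{l:mom}(2), applied to each coordinate, then gives the better bound $\alpha^{(0)}_t=R(\varepsilon\sqrt N)$. We conclude from Lemma \ref{l:decor} that
\begin{equation}\label{eq:dec}
\alpha^{(m)}_{t-}\cdot(Y_t-y_t\bo)=
\begin{cases}
R(\varepsilon\sqrt N+1),&m=0,\\
R(d_m\sqrt N),&m\ge1 .
\end{cases}
\end{equation}

\medskip\noindent$\bullet$ Step 5: conclusion. Let $x_m:=\sup_{t\le T}\E[\one_\G|\Xi^{(m)}_t|^2]^{1/2}$. We apply the It\^o isometry to \eqref{eq:hier}, using $\lambda^1_t\ge1/K$, $y_t\le C$ and \eqref{eq:dec}. The initial values vanish for $m=0,1$ by \eqref{eq:affine}, and they are bounded by \eqref{eq:ES} for $2\le m\le r$. This gives
\begin{gather*}
x_0\le C\varepsilon\,(x_1+\varepsilon\sqrt N+1),\qquad x_1\le C\varepsilon\,(x_2+\sqrt N),\\
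x_m\le C\varepsilon\,x_{m+1}+C\sqrt N\,d^{m-2}\quad(2\le m\le r),\qquad x_{r+1}\le CNd^{r-1}.
\end{gather*}
The last bound comes directly from \eqref{eq:nu} and \eqref{eq:Eq}. The same two estimates show that $\E[\one_{\G^c}|\Xi^{(0)}_T|^2]\le CN^2\P(\G^c)\le C\varepsilon^2$. By \eqref{eq:rep} and Jensen's inequality,
\begin{equation}\label{eq:final}
\E^\tau_p[(S^1)^2]^{1/2}\le C\varepsilon^2(x_2+\sqrt N)+C\varepsilon+\E[H^2]^{1/2}.
\end{equation}

First take $r=1$. Then $H=0$ and $x_2\le CN$, so the right hand side of \eqref{eq:final} is at most $CT/N$.

Now take $r=\lceil\log_2N\rceil+1$. Since $\varepsilon d\le C/\log N$, we have $C\varepsilon d\le1/2$ for large $N$. Iterating the bound on $x_m$, we obtain
\[
x_2\le C\sqrt N\sum_{m=2}^r(C\varepsilon d)^{m-2}+CN(C\varepsilon d)^{r-1}\le C\sqrt N .
\]
With \eqref{eq:H}, the right hand side of \eqref{eq:final} is at most $C(1+T/N^{3/2})$.

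The score $S^1$ does not depend on $r$, so both bounds hold. Inserting them in \eqref{eq:add} proves the proposition.
\end{proof}

\section{Proof of technical results}\label{s:prooftec}

\subsection{Proof of Lemma \ref{l:graph}}

\begin{proof}
(1) The bound on $\P(\G^c)$ is Hoeffding's inequality. The bound on $\|A\|$ is Schur's test. The remaining claims follow by induction from $0\le A_{ij}\le K/N$.

(2) The entries of $NB$ are independent, centred and bounded by $K$, with variance $v$. By \cite[Theorem 4.4.5]{Ver}, $\P(\|NB\|>C(\sqrt N+t))\le2e^{-t^2}$ for all $t>0$, which gives the first claim. The others follow from the Marcinkiewicz--Zygmund inequality for sums of independent centred variables. For $|\xi|^2$ we use that the $\xi_j^2$ are independent, have mean $v/N$ and are of order $1/N$ in every $L^q$.

(3) From $(\Id-zA)\bo=(1-az)\bo-z\xi$ we get
\[
(1-az)(\Id-zA)^{-1}\bo=\bo+z\xi+z^2(\Id-zA)^{-1}A\xi .
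\]
On $\G$ we have $\|(\Id-zA)^{-1}\|\le C$. By (2), $|A\xi|\le N^{-1/2}|\bo\cdot\xi|+\|B\||\xi|=R(N^{-1/2})$. The law of $A$ and the event $\G$ are invariant under transposition, which gives the second claim.

(4) For $\gamma<1/K$ let $m_\gamma:=\int e^{\gamma u}\psi(u)\,du$. The weight $e^{\gamma|u|}$ is submultiplicative and $e^{\gamma u}\psi(u)\le K$. Hence $e^{\gamma|u|}\psi_{k,l}(u)\le Km_\gamma^{k+l-1}$. By \textbf{A2}, $m_\gamma\to1$ as $\gamma\to0$, uniformly in $\psi$. It suffices to choose $\gamma$ such that $\bar am_\gamma\le\varrho:=(1+\bar a)/2$.
\end{proof}

\subsection{Proof of Lemma \ref{l:mom}}

We first recall the cluster representation of \cite{HO}, for a fixed graph in $\G$. Points are pairs $(j,s)$ of a type and a time. Immigrants of each type arrive as a Poisson process with rate $\mu$. Every point $(j,s)$ has children of type $i$ according to an independent Poisson process with intensity $A_{ij}\psi(t-s)$. An immigrant and its descendants form a cluster $\cC$. Immigration on $(0,\infty)$ produces $Z$, and immigration on $\R$ produces the stationary process, which contains $Z$. The clusters of the latter form a Poisson process, whose intensity measure we denote by $\mathbf n$.

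The mean number of children of a point is at most $\bar a$. The size of the family generated by any point is thus stochastically dominated by the total progeny $\mathcal T$ of a Galton--Watson tree with Poisson$(\bar a)$ offspring. This variable has an exponential moment. We also use the following consequence of the Mecke formula, applied generation by generation. When we sum over one or two points of a cluster, and their lines of descent from the immigrant contain $n$ points in total, the cluster is distributed as the union of $n$ independent families rooted at those $n$ points.

\begin{proof}
(1) Let $u(\cC):=K\sum_{(j,s)\in\cC,\,s\le t}e^{-(t-s)/K}$, with $j$ fixed, so that $u(\cC)\le K|\cC|$. Points of type $j$ and generation $k$ have intensity $\mu(A^k\bo)_j\le\mu\bar a^k$. The exponential formula for Poisson processes gives
\[
\log\E_\theta[e^{c\bar Y^j_t}]\le\int(e^{cu(\cC)}-1)\,\mathbf n(d\cC)\le c\int u(\cC)e^{cK|\cC|}\,\mathbf n(d\cC)\le cK^2\mu\sum_{k\ge0}\bar a^k\,\E[e^{cK\mathcal T}]^{k+1}.
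\]
The series converges for small $c$.

(2) We may realise $Z$ by thinning Poisson random measures. Kunita's inequality \cite[Theorem 4.4.23]{App} then states that, for $q\ge2$,
\[
\E\Big|\int_0^th_s\cdot dM_s\Big|^q\le C_q\,\E\Big(\int_0^t\sum_j|h^j_s|^2\lambda^j_s\,ds\Big)^{q/2}+C_q\,\E\int_0^t\sum_j|h^j_s|^q\lambda^j_s\,ds .
\]
We apply it to $\one_\G h$. By (1), $\max_j\lambda^j_s\le\mu+KN^{-1}\sum_jY^j_s=R(1)$. By the inequalities of Minkowski and H\"older, the right hand side is at most $C_q(\|u\|_{L^2}^q+\|u\|_{L^q}^q)$. Finally, $\|u\|_{L^q}\le\|u\|_{L^2}+\|u\|_{L^\infty}$.
\end{proof}

\subsection{Proof of Lemma \ref{l:decor}}

\begin{proof}
We work on $\G$. Iterating the identity $Y=\psi*dM+\psi*(\mu\bo+AY)$ gives
\[
Y_t=\mu\int_0^t\Gamma(s)\bo\,ds+\int_0^{t-}\Gamma(t-s)\,dM_s,\qquad \Gamma:=\sum_{k\ge0}A^k\psi^{*(k+1)} .
\]
By Lemma \ref{l:graph}, $\|\Gamma(s)\|\le Ce^{-\gamma s}$. We have $A^k\bo-a^k\bo=\sum_{l<k}a^{k-1-l}A^l\xi$, and the norm of this vector is at most $k\bar a^{k-1}|\xi|$. Hence $\mu\int_0^t\Gamma(s)\bo\,ds-y_t\bo=R(1)$, and its product with $\alpha_{t-}$ is $R(x)$.

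For the stochastic part we fix $t$ and set $\mathcal M_u:=\int_0^u\Gamma(t-s)\,dM_s$ for $u<t$. By Lemma \ref{l:mom}(2), each coordinate of $\mathcal M_u$ is $R(e^{-\gamma(t-u)})$. Thus $\mathcal M_u=R(\sqrt Ne^{-\gamma(t-u)})$. Let $e_1$ be the first basis vector. Since the particles have no common jumps, integration by parts gives
\[
\alpha_{t-}\cdot\mathcal M_{t-}=\int_0^{t-}\big(\Gamma(t-s)^\top\alpha_{s-}\big)\cdot dM_s+\int_0^{t-}\beta_s\cdot\mathcal M_{s-}\,dM^1_s+\int_0^{t-}\beta_s\cdot\Gamma(t-s)e_1\,dZ^1_s .
\]
All three integrands are $R(xe^{-\gamma(t-s)})$. We write $dZ^1_s=dM^1_s+\lambda^1_s\,ds$. The martingale integrals are then $R(x)$ by Lemma \ref{l:mom}(2). The Lebesgue integral is $R(x)$ by the inequalities of Minkowski and H\"older.
\end{proof}

\subsection{Proof of Lemma \ref{l:stat}}

\begin{proof}
(1) Consider the clusters of the stationary process whose immigrant arrives before a time $t$. The expected number of their points after time $t+T/4$ is at most
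\[
N\mu\sum_{k\ge1}\bar a^k\int_{T/4}^\infty u\,\psi^{*k}(u)\,du\le CNe^{-cT}.
\]
The clusters born in $(0,T/2]$ and those born in $(T/2,T]$ are independent. We complete each of the two collections with its own independent set of older clusters. This gives two independent processes that have the stationary law on $I_1$ and $I_2$, respectively. They agree with $Z$ on these windows outside an event of probability $CNe^{-cT}$.

(2) Let $\tilde Z$ be the stationary process minus its mean $\ell_i\,dt$. We view it as a random measure on $\{1,\dots,N\}\times\R$, which carries the product of the counting and Lebesgue measures. For $n\ge2$ its cumulant measure of order $n$ is the positive measure $\mathfrak c_n:=\int\cC^{\otimes n}\,\mathbf n(d\cC)$.

The diagonal part of $\mathfrak c_2$ is $\ell_i\,dt$. Two distinct points $(i,t)$ and $(j,s)$ of a cluster lie $k$ and $l$ generations below their last common ancestor, with $k+l\ge1$. We integrate over this ancestor, whose intensity is $\bl$. This shows that the off-diagonal part of $\mathfrak c_2$ has density $\kappa_{ij}(t-s)$. By \eqref{eq:kappa}, the marginals of $\mathfrak c_2$ have density at most $C$. Therefore
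\[
\Var_\theta\int u\,d\tilde Z=\int u(x)u(x')\,\mathfrak c_2(dx,dx')\le C\|u\|_{L^2}^2 .
\]
This gives the bound for $\hat\ell^{(m)}$. The second cumulant measure of $Z$ is dominated by $\mathfrak c_2$, so the bound for $\hat U$ follows by taking $u(i,t)=N^{-1}e^{-t}\one_{[0,T]}(t)$.

(3) Since $g^\circ$ has mean zero over a period, we may replace $Z$ by $\tilde Z$ in the definition \eqref{eq:score} of $\hat\Sigma^{(m)}(g)$. Hence
\[
\E^\circ_\theta[\hat\Sigma^{(m)}(g)]=\int_{-T'}^{T'}\Big(1-\frac{|u|}{T'}\Big)g^\circ(u)\,\kappa(u)\,du .
\]
Note that $\sqrt T\le T'/2$. For $0<|u|<\sqrt T$, the factor in front of $\kappa(u)$ therefore differs from $g(u)\one_{\{u>0\}}$ by at most $C\|g\|_\infty/\sqrt T$. Elsewhere it is bounded by $2\|g\|_\infty$. Since $|\kappa(u)|\le Ce^{-\gamma|u|}$, the first claim follows.

For the variance, let $F(x,y)$ be bounded, symmetric, compactly supported and zero on the diagonal. The formula for fourth moments in terms of cumulants gives
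\[
\Var_\theta\iint F\,d\tilde Z\,d\tilde Z=2\int F(x,y)F(x',y')\,\mathfrak c_2(dx,dx')\,\mathfrak c_2(dy,dy')+\int\Big(\sum_{x\ne y\in\cC}F(x,y)\Big)^2\mathbf n(d\cC).
\]
The first term is at most $C\|F\|^2_{L^2}$, by the bound on the marginals of $\mathfrak c_2$. The second is at most $\int|\cC|^2\sum_{x\ne y\in\cC}F(x,y)^2\,\mathbf n(d\cC)$. Suppose that the last common ancestor of $x=(i,t)$ and $y=(j,s)$ belongs to generation $n$. Then the two lines of descent contain $n+k+l+1$ points. By the Mecke formula, the last expression is the integral of $F^2$ against a density that is at most
\[
\E[\mathcal T^2]\sum_{n\ge0}\sum_{k+l\ge1}(n+k+l+1)^2\big(A^k\diag(\mu A^n\bo)(A^\top)^l\big)_{ij}\,\psi_{k,l}(t-s)\le C .
\]
Thus the variance is at most $C\|F\|^2_{L^2}$. We apply this to the symmetrisation of $Q_{ij}g^\circ(t-s)\one_{\{s\ne t\}}/T'$ on $I_m\times I_m$. Its squared $L^2$ norm is at most $(|Q|^2/T')\int_0^{\sqrt T}g^2(u)\,du$.
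\end{proof}

\subsection{Proof of Lemma \ref{l:limits}}

\begin{proof}
(1) Lemma \ref{l:graph}(3) with $z=1$ gives
\begin{equation}\label{eq:ell}
\bl=\ell(\bo+\xi)+R(N^{-1/2}).
\end{equation}
Both claims now follow from Lemma \ref{l:graph}(2), since $\Pi\xi=\xi+R(N^{-1/2})$.

(2) Let $z:=\hat\psi(\omega)$. Since $\kappa(-u)=\kappa(u)^\top$, the left hand side equals
\[
\frac1N\,\bo^\top\Big(\sum_{k,l\ge0}z^k\bar z^lA^kD(A^\top)^l\Big)\bo=\frac1N\sum_{j=1}^N\ell_j\,\big|\big((\Id-zA^\top)^{-1}\bo\big)_j\big|^2 .
\]
By Lemma \ref{l:graph}, this is $f(\omega)N^{-1}\sum_j(1+u_j)|1+u'_j|^2$, where the vectors $u$ and $u'$ have the following properties: their coordinates are bounded by $C$, their norms are $R(1)$, and the sums of their coordinates are $R(1)$. Expanding the product gives $f(\omega)+R(N^{-1})$.

(3) We have $\Sigma=\sum_{k+l\ge1}\eta_{kl}A^kD(A^\top)^l$ with $\eta_{kl}:=\int_0^\infty e^{-u}\psi_{k,l}(u)\,du\in[0,1]$. In particular, $\eta_{0l}=0$ and $\eta_{10}=\eta$. Write $D=\ell\,\Id+D'$, so that $D'=R(1)$ by \eqref{eq:ell}. We use the identities $\Pi A=\Pi B$ and $A\Pi=B\Pi$, together with the bounds
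\[
\|B\|=R(N^{-1/2}),\qquad |A|\le K,\qquad |B|\le K,\qquad |AD'|\le KN^{-1/2}|D'|=R(N^{-1/2}).
\]
The terms of $\Pi\Sigma\Pi$ are of three kinds.
\begin{itemize}
\item For $(k,l)=(1,0)$, \eqref{eq:ell} gives $\Pi AD\Pi=\ell\,\Pi(B+B\diag(\xi))\Pi+R(N^{-1})$.
\item For $k,l\ge1$, the term is $\Pi B\,[A^{k-1}D(A^\top)^{l-1}]\,B^\top\Pi$. It equals $\ell\,\Pi BB^\top\Pi+R(N^{-1})$ if $k=l=1$, and it is $R(\bar a^{k+l}N^{-1})$ otherwise.
\item For $k\ge2$ and $l=0$, the term is $\Pi BA^{k-2}(\ell B+AD')\Pi$. It equals $\ell\,\Pi B^2\Pi+R(N^{-1})$ if $k=2$, and it is $R(\bar a^kN^{-1})$ otherwise.
\end{itemize}
Summing these terms, we obtain
\[
\Pi\Sigma\Pi=\ell\,\Pi(\eta B+B')\Pi+R(N^{-1}),\qquad B':=\eta B\diag(\xi)+\eta_{11}BB^\top+\eta_{20}B^2=R(N^{-1/2}).
\]
The matrix $B-\Pi B\Pi=JB+\Pi BJ$ is $R(N^{-1/2})$ and is orthogonal to $\Pi B\Pi$. Therefore
\[
|\Pi\Sigma\Pi|^2=\ell^2\eta^2|B|^2+2\ell^2\eta\langle B,B'\rangle+R(N^{-1})=V_2+2\ell^2\eta\langle B,B'\rangle+R(N^{-1}).
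\]
It remains to bound $\langle B,B'\rangle$. Since $\sum_iB_{ij}^2=v/N+R(N^{-3/2})$, we have
\[
\langle B,B\diag(\xi)\rangle=\sum_j\xi_j\sum_iB_{ij}^2=\frac vN\,\bo\cdot\xi+R(N^{-1})=R(N^{-1}).
\]
Finally, $\langle B,BB^\top\rangle=\langle B,B^2\rangle=\sum_{i,j,k}B_{ij}B_{ik}B_{kj}$. Each term of this sum is bounded by $K^3/N^3$. At most $3N^2$ terms have a repeated index, and they contribute at most $C/N$. The terms with three distinct indices are centred. They are also orthogonal, because the set $\{(i,j),(i,k),(k,j)\}$ determines the triple $(i,j,k)$. Their sum therefore has $L^2$ norm at most $CN^{-3/2}$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHPP} Amorino, C., Heidari, A., Pilipauskait\.e, V., \& Podolskij, M. (2023). Parameter estimation of discretely observed interacting particle systems. Stochastic Processes and their Applications, 163, 350--386.

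\bibitem{AS} Amorino, C., \& Sfragara, M. (2026). Parameter estimation for graphon-interacting particle systems from discrete observations. arXiv:2609.21710.

\bibitem{App} Applebaum, D. (2009). L\'evy processes and stochastic calculus (2nd ed.). Cambridge University Press.

\bibitem{BDM} Bacry, E., Dayri, K., \& Muzy, J.-F. (2012). Non-parametric kernel estimation for symmetric Hawkes processes. Application to high frequency financial data. The European Physical Journal B, 85, 157.

\bibitem{CLO} Chevallier, J., L\"ocherbach, E., \& Ost, G. (2024). Inferring the dependence graph density of binary graphical models in high dimension. arXiv preprint.

\bibitem{CO} Chevallier, J., \& Ost, G. (2024). Community detection for binary graphical models in high dimension. arXiv preprint.

\bibitem{DGDH} Dahmen, D., Gr\"un, S., Diesmann, M., \& Helias, M. (2019). Second type of criticality in the brain uncovers rich multiple-neuron dynamics. Proceedings of the National Academy of Sciences, 116(26), 13051--13060.

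\bibitem{DF} Delattre, S., \& Fournier, N. (2016). Statistical inference versus mean field limit for Hawkes processes. Electronic Journal of Statistics, 10(1), 1223--1295.

\bibitem{DFH} Delattre, S., Fournier, N., \& Hoffmann, M. (2016). Hawkes processes on large networks. The Annals of Applied Probability, 26(1), 216--261.

\bibitem{DMH} Della Maestra, L., \& Hoffmann, M. (2023). The LAN property for McKean--Vlasov models in a mean-field regime. Stochastic Processes and their Applications, 155, 109--146.

\bibitem{HRR} Hansen, N. R., Reynaud-Bouret, P., \& Rivoirard, V. (2015). Lasso and probabilistic inequalities for multivariate point processes. Bernoulli, 21(1), 83--143.

\bibitem{Haw} Hawkes, A. G. (1971). Spectra of some self-exciting and mutually exciting point processes. Biometrika, 58(1), 83--90.

\bibitem{HO} Hawkes, A. G., \& Oakes, D. (1974). A cluster process representation of a self-exciting process. Journal of Applied Probability, 11(3), 493--503.

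\bibitem{HP} Heidari, A., \& Podolskij, M. (2025). Local asymptotic normality for discretely observed McKean--Vlasov diffusions. arXiv:2511.13366.

\bibitem{JHR} Jovanovi\'c, S., Hertz, J., \& Rotter, S. (2015). Cumulants of Hawkes point processes. Physical Review E, 91(4), 042802.

\bibitem{Kas} Kasonga, R. A. (1990). Maximum likelihood theory for large interacting systems. SIAM Journal on Applied Mathematics, 50(3), 865--875.

\bibitem{LNS} Lepski, O., Nemirovski, A., \& Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. Probability Theory and Related Fields, 113(2), 221--253.

\bibitem{Liu} Liu, C. (2020). Statistical inference for a partially observed interacting system of Hawkes processes. Stochastic Processes and their Applications, 130(9), 5636--5694.

\bibitem{Ver} Vershynin, R. (2018). High-dimensional probability. Cambridge University Press.

\end{thebibliography}
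\end{document}
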